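\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cq}{\mathsf{q}}
\newcommand{\cp}{\mathsf{p}}

\title[Exact asymptotics for divided differences]{Exact asymptotics of the best constants of Schur multipliers of divided difference functions}
\author{Claude}
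\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact leading term of the best constant in the Potapov--Skripka--Sukochev estimate for multilinear Schur multipliers of divided difference functions. Its order of growth is known from work of Caspers and Reimann. If $D_n(p_1,\ldots,p_n)$ is the least constant for which
\[
\Vert M_{f^{[n]}}: S_{p_1}\times\dots\times S_{p_n}\to S_p\Vert\le D_n(p_1,\ldots,p_n)\Vert f^{(n)}\Vert_\infty,\qquad \tfrac1p=\textstyle\sum_i\tfrac1{p_i},
\]
then $D_2(p_1,p_2)\sim p_1p_2/\pi^2$ as $p_1,p_2\to\infty$, and $D_2(2p,2p)\sim p^\ast/\pi$ as $p\searrow1$. For every $n\ge2$ we have $D_n(np,\ldots,np)\sim (n!)^{-2}(2np/\pi)^n$ as $p\to\infty$. In each of these limits the generalised absolute value function is asymptotically extremal. The main tool is an asymmetric row and column decomposition of matrix martingales.
\end{abstract}

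\maketitle

\section{Introduction}

Potapov, Skripka and Sukochev~\cite{PSS} deduced Koplienko's conjecture on higher order spectral shift functions from the following estimate. Let $\bp=(p_1,\ldots,p_n)$, where $1<p,p_i<\infty$ and $\frac1p=\sum_i\frac1{p_i}$. Then the Schur multiplier of the $n$-th order divided difference of any $f\in C^n(\R)$ satisfies
\begin{equation}\label{Eqn=PSS}
\Vert M_{f^{[n]}}: S_{p_1}\times\dots\times S_{p_n}\to S_p\Vert\le D_n(\bp)\Vert f^{(n)}\Vert_\infty .
\end{equation}
Throughout this paper $D_n(\bp)$ is the \emph{best} constant in~\eqref{Eqn=PSS}, and $p^\ast=p/(p-1)$.

For $n=1$ the order of growth of this constant was found in~\cite{CMPS}. For $n=2$, Caspers and Reimann~\cite{CR24} proved
\[
p^2p^\ast\lesssim D_2(2p,2p)\lesssim p^4p^\ast .
\]
In~\cite{CR25} they closed this gap and showed that $D_n(np,\ldots,np)\approx p^np^\ast$ for all $n$. Their upper bound comes from writing $M_{f^{[n]}}$ in terms of compositions of linear H\"ormander--Mikhlin--Schur multipliers, and it involves unspecified constants. Their lower bound comes from the generalised absolute value function. This leaves open what the leading coefficient is, and whether that function is really the worst one. We answer both questions as $p\to\infty$ for all $n\ge2$, and as $p\searrow1$ for $n=2$.

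\vspace{0.3cm}
\noindent{\bf Upper bounds.} Put $t_0=0$, $t_j=\frac1{p_1}+\dots+\frac1{p_j}$, and
\begin{equation}\label{Eqn=Gamma}
\Gamma_j=\prod_{\substack{0\le i\le n\\ i\ne j}}\frac1{\pi|t_i-t_j|},\qquad \Gamma(\bp)=\sum_{j=0}^n\Gamma_j .
\end{equation}
Thus $\Gamma(p_1,p_2)=2p_1p_2/\pi^2$ and $\Gamma(np,\ldots,np)=(2np/\pi)^n/n!$. Let $\bar p=\max_ip_i$. We write $\bp\to\infty$ if $p\to\infty$ and, in case $n\ge3$, the ratio $\bar p/p$ stays bounded. For $n=2$ there is no condition on the ratio.

\begin{theoremx}\label{Thm=A}
For every $n\ge2$ we have
\[
D_n(\bp)\le(1+o(1))\frac{\Gamma(\bp)}{n!},\qquad \bp\to\infty .
\]
Moreover, $D_2(2p,2p)\le(1+o(1))\,p^\ast/\pi$ as $p\searrow1$.
\end{theoremx}

\noindent{\bf Proof methods.} We first write $n!f^{[n]}$ as an average of symbols adapted to martingale filtrations, with total weight at most $(1+\epsilon)\Vert f^{(n)}\Vert_\infty$. This uses randomly shifted and dilated grids in the manner of Petermichl~\cite{Pet} and Hyt\"onen~\cite{Hyt}. Dyadic models also enter~\cite{CR24}, through~\cite{DLMV}. Here the grids have a large branching number, which is what brings the weight close to $1$.

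The central step is Theorem~\ref{Thm=Asym}. By Randrianantoanina~\cite{Ran07}, a normalised martingale in $S_{p^\ast}$ splits into column, row and diagonal parts of size $O(p)$. We show that for a regular filtration the column part can be taken of size $(1+\epsilon)p/\pi$, at the price of a row part of size $C_\epsilon p$. The paraproducts in our model are insensitive to this price, because their pairing with the row part is of lower order. An identity of Cotlar type then gives the leading coefficient for the conditioned square function.

The number $\pi$ arises by integrating a logarithmic determinant. Such determinants are a classical tool for Volterra operators. Long~\cite{Long} recently used them to show that triangular truncation on $S_r$ has norm exactly $1/\sin(\pi/r)$. That theorem explains the shape of~\eqref{Eqn=Gamma}, but we shall not need it.

\vspace{0.3cm}
\noindent{\bf Lower bounds.} Let $a_n(s)=s^{n-1}|s|/n!$, so that $a_n^{(n)}=\sign$ away from $0$.

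\begin{theoremx}\label{Thm=B}
For $n\ge2$ and every $\bp$ with $p>2$ we have
\[
D_n(\bp)\ge\Vert M_{a_n^{[n]}}: S_{p_1}\times\dots\times S_{p_n}\to S_p\Vert\ge\cos^{n+1}\Big(\frac\pi p\Big)\frac{\Gamma(\bp)}{n!}.
\]
For $1<p<\infty$ we have
\[
D_2(2p,2p)\ge\Vert M_{a_2^{[2]}}:S_{2p}\times S_{2p}\to S_p\Vert\ge\frac12\tan\frac\pi{2p}.
\]
\end{theoremx}

Together the two theorems give
\[
\lim_{p_1,p_2\to\infty}\frac{D_2(p_1,p_2)}{p_1p_2}=\frac1{\pi^2},\qquad
\lim_{p\searrow1}\frac{D_2(2p,2p)}{p^\ast}=\frac1\pi,
\]
\[
\lim_{p\to\infty}\frac{D_n(np,\ldots,np)}{p^n}=\frac1{(n!)^2}\Big(\frac{2n}\pi\Big)^n,\qquad n\ge2 .
\]
In each case the single function $a_n$ attains the limit. We do not determine $D_n(\bp)$ at a fixed $\bp$. The leading coefficient in the other boundary limits, such as $p\searrow1$ for $n\ge3$, also remains open.

\vspace{0.3cm}
\noindent{\bf Structure of the paper.} After the preliminaries in Section~\ref{Sect=Prelim}, we decompose divided differences into model symbols in Section~\ref{Sect=Dec}. Section~\ref{Sect=Mart} contains the martingale inequalities, which are applied to the model symbols in Section~\ref{Sect=Model}. Theorems~\ref{Thm=A} and~\ref{Thm=B} are proved in Sections~\ref{Sect=A} and~\ref{Sect=B}.

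\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
We fix $n\ge2$. Constants implicit in $\lesssim$ depend only on $n$ and, when $n\ge3$, on the bound for $\bar p/p$. Other dependencies are shown by subscripts, as in $C_N$. The singular values of a (possibly rectangular) matrix $x$ are $\mu_1(x)\ge\mu_2(x)\ge\dots$, and $\Vert x\Vert_r$ is its Schatten norm. We write $S_r$ for the Schatten class, taken over $L^2(\R)$ in~\eqref{Eqn=PSS}.

\subsection{Schur multipliers}
For a bounded symbol $\phi$ on $\R^{n+1}$ and Hilbert--Schmidt kernels $x_1,\ldots,x_n$, the operator $M_\phi(x_1,\ldots,x_n)$ has kernel
\[
(\lambda_0,\lambda_n)\mapsto\int\phi(\lambda_0,\ldots,\lambda_n)x_1(\lambda_0,\lambda_1)\cdots x_n(\lambda_{n-1},\lambda_n)\,d\lambda_1\cdots d\lambda_{n-1}.
\]
For a symbol on $F^{n+1}$ with $F$ finite, the same formula with sums defines a map on matrices. In both cases $\Vert M_\phi\Vert$ denotes the norm $S_{p_1}\times\dots\times S_{p_n}\to S_p$. Let $X$ be $\R$ or $\R\setminus\{0\}$. If $\phi$ is continuous on $X^{n+1}$, then by~\cite[Theorem 2.2]{CKV},
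\begin{equation}\label{Eqn=Finite}
\Vert M_\phi\Vert=\sup\{\Vert M_{\phi|F^{n+1}}\Vert: F\subseteq X\text{ finite}\}.
\end{equation}

\subsection{Divided difference functions}
The divided differences of $f\in C^n(\R)$ are the symmetric continuous functions given by $f^{[0]}=f$ and
\begin{equation}\label{Eqn=Rec}
(\lambda_0-\lambda_k)f^{[k]}(\lambda_0,\ldots,\lambda_k)=f^{[k-1]}(\lambda_0,\ldots,\lambda_{k-1})-f^{[k-1]}(\lambda_1,\ldots,\lambda_k).
\end{equation}
With $dw$ the uniform probability measure on the standard $k$-simplex, the Hermite--Genocchi formula reads
\begin{equation}\label{Eqn=HG}
k!f^{[k]}(\lambda)=\int f^{(k)}(w\cdot\lambda)\,dw .
\end{equation}
In particular $n!|f^{[n]}|\le\Vert f^{(n)}\Vert_\infty$. Put $\diam\lambda=\max\lambda_i-\min\lambda_i$. If $\lambda$ and $\lambda'$ differ only in coordinate $j$, then
\begin{equation}\label{Eqn=Lip}
n!\,|f^{[n]}(\lambda)-f^{[n]}(\lambda')|\le2\Vert f^{(n)}\Vert_\infty\frac{|\lambda_j-\lambda_j'|}{\diam\lambda}.
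\end{equation}
Indeed, by mollification we may take $f$ smooth. The difference is then $(\lambda_j-\lambda_j')f^{[n+1]}(\lambda,\lambda_j')$, and we apply~\eqref{Eqn=Rec} to the two extreme nodes.

\subsection{Martingales}
Let $F$ be a finite set and $\cM=B(\ell^2(F))$. For $Q\subseteq F$ let $P_Q$ be the projection onto $\ell^2(Q)$. A \emph{filtration} is a sequence of partitions $\cP_0,\ldots,\cP_K$ of $F$, each refining the next, with $\cP_K=\{F\}$. The atoms of $\cP_{k-1}$ inside $Q\in\cP_k$ are the \emph{children} of $Q$. The filtration is \emph{$N$-regular} if every atom has at most $N$ children. Put
\[
E_kx=\sum_{Q\in\cP_k}P_QxP_Q,\qquad\cM_k=E_k\cM,\qquad d_kx=E_kx-E_{k-1}x,
\]
and $dx=(d_kx)_{k=1}^K$. In the $N$-regular case, $E_{k-1}$ acts on $\cM_k$ as the average of the conjugations by $1,U,\ldots,U^{N-1}$ for a diagonal unitary $U$. Hence
\begin{equation}\label{Eqn=Reg}
x\le NE_{k-1}x,\qquad0\le x\in\cM_k .
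\end{equation}

For a sequence $g=(g_k)_{k=1}^K$ in $\cM$ let $\sigma(g)=(\sum_kE_{k-1}|g_k|^2)^{1/2}$ and
\[
\Vert g\Vert_{C_r}=\Vert\sigma(g)\Vert_r,\qquad\Vert g\Vert_{R_r}=\Vert\sigma(g^\ast)\Vert_r,\qquad\Vert g\Vert_{\ell_r}=\Big(\sum_k\Vert g_k\Vert_r^r\Big)^{1/r}.
\]
The first is the Schatten norm of the column with entries $g_kP_J$, where $J\in\cP_{k-1}$. The second is that of the row with entries $P_Jg_k$. Complex interpolation therefore applies to these norms, and all three agree for $r=2$. H\"older's inequality gives
\begin{equation}\label{Eqn=Holder}
\Big\Vert\sum_kE_{k-1}(g_kh_k)\Big\Vert_s\le\Vert g\Vert_{R_r}\Vert h\Vert_{C_{r'}},\qquad\frac1s=\frac1r+\frac1{r'}\le1 .
\end{equation}
By interpolation, $\Vert dx\Vert_{\ell_r}\le2\Vert x\Vert_r$ for $r\ge2$. We use the following known inequalities, whose constants do not depend on the filtration.

\begin{theorem}\label{Thm=Known}
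Let $x\in\cM$.
\begin{enumerate}
\item[(a)] \cite{JX03}, \cite[Theorem 4.1]{Ran07}. For $2\le r<\infty$ we have $\Vert dx\Vert_{C_r}\lesssim r\Vert x\Vert_r$. For $1<q<2$ one can write $dx=u+v+w$ with
\[
\Vert u\Vert_{C_q}+\Vert v\Vert_{R_q}+\Vert w\Vert_{\ell_q}\lesssim q^\ast\Vert x\Vert_q.
\]
\item[(b)] \cite{Ran02}. For $2\le r<\infty$ and all signs, $\Vert\sum_k\pm d_kx\Vert_r\lesssim r\Vert x\Vert_r$.
\item[(c)] \cite{Jun,JX05}. If $x\ge0$ and $1<r\le\infty$, there is $\widehat x$ with $E_kx\le\widehat x$ for all $k$ and $\Vert\widehat x\Vert_r\lesssim(r^\ast)^2\Vert x\Vert_r$.
\end{enumerate}
\end{theorem}

\section{Decomposing divided difference functions}\label{Sect=Dec}

\begin{definition}
A \emph{model symbol} for a filtration is a function on $F^{n+1}$ of the form
\[
c=\sum_{k=1}^K\sum_{Q\in\cP_k}\sum_{J_0,\ldots,J_n}c_{k,Q}(J_0,\ldots,J_n)1_{J_0\times\dots\times J_n},
\]
where the $J_i$ run over the children of $Q$ and $c_{k,Q}(J,\ldots,J)=0$. We let $\Vert c\Vert_\wedge$ be the least $C$ such that each $c_{k,Q}$ is $C$ times a convex combination of arrays $u_0(J_0)\cdots u_n(J_n)$ with $|u_i|\le1$.
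\end{definition}

The boxes with nonzero coefficients are disjoint. So for an $N$-regular filtration,
\begin{equation}\label{Eqn=Proj}
\max|c_{k,Q}|=\Vert c\Vert_\infty\le\Vert c\Vert_\wedge\le N^{n+1}\Vert c\Vert_\infty .
\end{equation}

\begin{proposition}\label{Prop=Dec}
For every $\epsilon>0$ there are $N\ge2$, a constant $C_\epsilon$, and numbers $\alpha_i\ge0$ with $\sum_{i\ge1}i\alpha_i\le1+\epsilon$, for which the following holds. If $f\in C^n(\R)$, $\Vert f^{(n)}\Vert_\infty\le1$ and $F\subseteq\R$ is finite, then on the nonconstant tuples of $F^{n+1}$,
\[
n!f^{[n]}=\mathbb E\sum_{i\ge1}\sum_{l=1}^ic^{i,l}.
\]
Here $c^{i,l}$ is a random model symbol for a random $N^i$-regular filtration, and
\[
\Vert c^{i,l}\Vert_\infty\le\alpha_i,\qquad\Vert c^{i,l}\Vert_\wedge\le C_\epsilon N^{-i/4}.
\]
\end{proposition}

\begin{proof}
Fix integers $L\ge1$ and $N>3(L+2)$, and choose $k_0$ with $N^{k_0}>\diam F$. Let $\tau$ be uniform on $[0,1]$, put $\delta_k=N^{k+\tau}$, and let $s$ be uniform on $[0,\delta_{k_0})$. Let $\cD_k$ be the partition of $\R$ into the intervals $s+\delta_k[m,m+1)$, $m\in\mathbb Z$. Call $\lambda\in\R^{n+1}$ \emph{$k$-good} if all its coordinates lie in one interval of $\cD_k$, while the intervals of $\cD_{k-1}$ containing $\min\lambda_i$ and $\max\lambda_i$ are at distance at least $L\delta_{k-1}$. A tuple is $k$-good for at most one $k$.

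Let $\lambda\in F^{n+1}$ be nonconstant. Given $\tau$, the probability that $\lambda$ is $k$-good is $\Theta(\diam\lambda/\delta_{k-1})$, where $\Theta$ depends only on $L$ and $N$. The function $\Theta$ vanishes outside $[L,N]$ and equals $1-t/N$ on $[L+2,N]$. Thus the probability that $\lambda$ is good for some $k$ is
\[
\varrho=\frac1{\log N}\int_0^\infty\Theta(t)\frac{dt}t\ge1-\frac{1+\log(L+2)}{\log N}.
\]
This number does not depend on $\lambda$.

Put $g=n!f^{[n]}$. Let $[\lambda]_k$ be the tuple of left endpoints of the intervals of $\cD_k$ containing the coordinates of $\lambda$. For $k$-good $\lambda$ set
\[
g_1(\lambda)=g([\lambda]_{k-1}),\qquad g_i(\lambda)=g([\lambda]_{k-i})-g([\lambda]_{k-i+1})\quad(i\ge2).
\]
Then $\sum_ig_i(\lambda)=g(\lambda)$. Let $c^{i,l}$ equal $g_i/\varrho$ on the tuples that are $k$-good with $k\equiv l\pmod i$, and $0$ elsewhere. The partitions $\cD_k$ with $k\equiv l\pmod i$ induce finitely many partitions of $F$. Together with $\{F\}$ they form an $N^i$-regular filtration, for which $c^{i,l}$ is a model symbol. This gives the representation. By~\eqref{Eqn=HG} and~\eqref{Eqn=Lip} we may take
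\[
\alpha_1=\frac1\varrho,\qquad\alpha_i=\frac{2(n+1)N^{2-i}}{\varrho L}\quad(i\ge2).
\]
Then $\sum i\alpha_i\le1+\epsilon$ if first $L$ and then $N$ is chosen large.

It remains to bound $\Vert c^{i,l}\Vert_\wedge$. The $k$-good tuples in one interval $I\in\cD_k$ form a union of at most $N^{n+1}$ boxes with sides in $\cD_{k-1}$, so it suffices to treat one box. By rescaling and subtracting a polynomial we may assume that $\delta_{k-1}=1$ and that $f^{(n-1)}$ vanishes at the left endpoint of $I$. Then $f^{(n-1)}|_I$ extends to a $1$-Lipschitz function $\varphi$ supported in an interval of length $2N$. Plancherel's theorem and Cauchy--Schwarz give $\int|\widehat\varphi(\xi)|(1+|\xi|)^{1/4}d\xi\le C_N$.

On the box there are fixed indices $a,b$ with $1\le\lambda_a-\lambda_b\le N$, and on $[1,N]$ the function $1/t$ agrees with a Schwartz function. Apply~\eqref{Eqn=Rec} to these two nodes, and then~\eqref{Eqn=HG} in order $n-1$. On the box we obtain
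\[
g(\lambda)=\int e^{\ii\xi\cdot\lambda}d\nu(\xi),\qquad\int(1+|\xi|)^{1/4}d|\nu|(\xi)\lesssim C_N .
\]
This settles $i=1$. For $i\ge2$, the function $e^{\ii\xi\cdot[\lambda]_{k-i}}-e^{\ii\xi\cdot[\lambda]_{k-i+1}}$ telescopes into $n+1$ products of functions of one variable. Each product is bounded by $\min(2,|\xi|N^{2-i})\le2(|\xi|N^{2-i})^{1/4}$. Integration against $|\nu|$ finishes the proof.
\end{proof}

\section{Martingale inequalities with leading coefficient $1/\pi$}\label{Sect=Mart}

\subsection{Logarithmic determinants}
The next lemma supplies the test elements for both inequalities of this section.

\begin{lemma}\label{Lem=Log}
Let $0\le a_k\in\cM_{k-1}$, $A=\sum_ka_k$ and $t>0$. There are $\rho_k$ in the unital algebra generated by $a_1,\ldots,a_k$ such that $0\le\rho_k\le t^{-2}$ and
\[
\sum_k\Tr(a_k\rho_k)=\Tr\log(1+A/t^2),\qquad t^2\sum_k\rho_ka_k\rho_k\le A(t^2+A)^{-1}.
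\]
\end{lemma}

\begin{proof}
Let $X_k(s)=t^2+a_1+\dots+a_{k-1}+sa_k$ and $\rho_k=\int_0^1X_k(s)^{-1}ds$. The identity follows from $\frac d{ds}\Tr\log X_k(s)=\Tr(a_kX_k(s)^{-1})$. Since $Y\mapsto Ya_kY$ is operator convex on self-adjoint matrices,
\[
\rho_ka_k\rho_k\le\int_0^1X_k(s)^{-1}a_kX_k(s)^{-1}ds=X_k(0)^{-1}-X_k(1)^{-1}.
\]
Now sum over $k$.
\end{proof}

The noncommutative Stein inequality is due to Pisier and Xu~\cite{PX}, and its constant has order $r$ by~\cite{JX05}. We need the following explicit form.

\begin{lemma}\label{Lem=Stein}
Let $2<r<\infty$, $q=r^\ast$ and $\gamma_r=\frac r\pi\cdot\frac{\sin(\pi q/2)}{2-q}$. Then
\[
\Big\Vert\Big(\sum_k|E_{k-1}x_k|^2\Big)^{1/2}\Big\Vert_r\le\gamma_r\Big\Vert\Big(\sum_k|x_k|^2\Big)^{1/2}\Big\Vert_r .
\]
We have $\gamma_r\le r/2$, and $\gamma_r\sim r/\pi$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The map on columns is self-adjoint, so we may work at the exponent $q$. Let $X$ and $Y$ be the columns with entries $x_k$ and $y_k=E_{k-1}x_k$, and put $s_i=\mu_i(Y)$. Apply Lemma~\ref{Lem=Log} to $a_k=|y_k|^2$. We have $\Tr(a_k\rho_k)=\Tr(x_k^\ast y_k\rho_k)$, and the lemma bounds the singular values of the column $(y_k\rho_k)$. By von Neumann's trace inequality,
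\[
\sum_i\log(1+s_i^2/t^2)\le\sum_i\mu_i(X)\frac{s_i}{t\sqrt{t^2+s_i^2}}\le\sum_i\mu_i(X)\frac{\min(1,s_i/t)}t .
\]
Integrating against $t^{q-1}dt$ over $(0,\infty)$ gives
\[
\frac\pi{q\sin(\pi q/2)}\sum_is_i^q\le\frac1{(q-1)(2-q)}\sum_i\mu_i(X)s_i^{q-1}.
\]
H\"older's inequality yields $\Vert Y\Vert_q\le\gamma_r\Vert X\Vert_q$.
\end{proof}

\subsection{An asymmetric decomposition}

\begin{theorem}\label{Thm=Asym}
Let $N\ge2$ and $\epsilon>0$. Let $p$ be sufficiently large in terms of $N$ and $\epsilon$, and put $q=p^\ast$. For every $N$-regular filtration and every $z\in\cM$ one can write $dz=u+v$ with
\[
\Vert u\Vert_{C_q}\le(1+\epsilon)\frac p\pi\Vert z\Vert_q,\qquad\Vert v\Vert_{R_q}\le C_{N,\epsilon}\,p\Vert z\Vert_q .
\]
\end{theorem}

Fix the filtration and $z$, and define the decreasing function
\[
m(\lambda)=\sum_i\mu_i(z)\min(1,\mu_i(z)/\lambda),\qquad\lambda>0 .
\]
We first cut $z$ into layers using Cuculescu's projections~\cite{Cuc}, as in the Gundy decomposition of Parcet and Randrianantoanina~\cite{PR}. It is essential that the trace norm estimate in (b) has constant $1$.

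\begin{lemma}\label{Lem=Layer}
There are $z^\lambda\in\cM$, with $z^\lambda=z$ for large $\lambda$ and $z^\lambda\to0$ as $\lambda\to0$, such that for $\lambda<\lambda'$, $\zeta=z^{\lambda'}-z^\lambda$ and $m=m(\lambda)$ the following hold.
\begin{enumerate}
\item[(a)] $\Vert\zeta\Vert_2^2\le C_N\lambda'm$.
\item[(b)] $\zeta=\zeta'+\zeta''$ with $\Vert\zeta'\Vert_1\le m$ and $\Vert\zeta''\Vert_2^2\le C_N\lambda m$.
\item[(c)] There are decreasing projections $e_k\in\cM_k$ with $e_{k-1}(d_k\zeta)e_{k-1}=0$ and $\Tr(1-e_K)\le8m/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $M_2\otimes\cM$ with the filtration $M_2\otimes\cM_k$, for which~\eqref{Eqn=Reg} still holds. Put
\[
Z=\frac12\begin{pmatrix}|z^\ast|&z\\z^\ast&|z|\end{pmatrix},\qquad Z_k=E_kZ,\qquad\kappa(X)=2X_{12}.
\]
Then $Z\ge0$ has the same nonzero singular values as $z$, and $\kappa(Z)=z$. For $X\ge0$ we have $\Vert\kappa(X)\Vert_1\le\Tr X$. Note also that
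\begin{equation}\label{Eqn=Mass}
\Tr(Z-\lambda/2)_+\le m(\lambda),\qquad\Vert\min(Z,\lambda)\Vert_2^2\le\lambda m(\lambda).
\end{equation}

Let $\cq_{-1}=1$, $\cq_k=\cq_{k-1}1_{[0,\lambda]}(\cq_{k-1}Z_k\cq_{k-1})$ and $\cp_k=\cq_{k-1}-\cq_k$ for $0\le k\le K$. Since $\lambda\Tr\cp_k\le\Tr(\cp_kZ)$,
\[
\lambda\Tr(1-\cq_K)\le\Tr((1-\cq_K)Z)\le m(\lambda)+\tfrac\lambda2\Tr(1-\cq_K).
\]
Thus $\Tr(1-\cq_K)\le2m(\lambda)/\lambda$. Define
\[
\Phi_\lambda(X)=\cq_KX\cq_K+\sum_{k=1}^K\cp_kE_k(X)\cp_k,\qquad G=\Phi_\lambda(Z),\qquad z^\lambda=\kappa(G).
\]
The map $\Phi_\lambda$ is positive, does not increase the trace of positive matrices, and is a contraction on $S_2$. Telescoping the identity $\cq_{k-1}Z_k\cq_{k-1}=\cq_kZ_k\cq_k+\cp_kZ_k\cp_k$ gives
\begin{equation}\label{Eqn=Good}
G=\cq_0Z_0\cq_0+\sum_{k=1}^K\cq_{k-1}(d_kZ)\cq_{k-1}.
\end{equation}
For $k\ge1$, \eqref{Eqn=Reg} gives $\cp_kZ_k\cp_k\le N\cp_kZ_{k-1}\cp_k\le N\lambda\cp_k$. Hence $\Vert G\Vert_\infty\le N\lambda$. Also $G=Z$ for $\lambda\ge\Vert z\Vert_\infty$, so both limits hold. Writing $Z=(Z-\lambda)_++\min(Z,\lambda)$ and using~\eqref{Eqn=Mass}, we get
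\[
\Vert G\Vert_2^2\le N\lambda m(\lambda)+\Vert G\Vert_2\sqrt{\lambda m(\lambda)} .
\]
Therefore $\Vert z^\lambda\Vert_2^2\le C_N\lambda m(\lambda)$, which gives (a). For (b) take
\[
\zeta'=\kappa\Phi_{\lambda'}((Z-\lambda)_+),\qquad\zeta''=\kappa\Phi_{\lambda'}(\min(Z,\lambda))-z^\lambda .
\]

For (c), let $1-e_k$ be the join of the supports of the diagonal corners of $1-\cq_k$, taken at both levels $\lambda$ and $\lambda'$. Each of these four matrices has rank at most $2m/\lambda$. At both levels $1\otimes e_k\le\cq_k$. By~\eqref{Eqn=Good}, the compressions of $d_kz^\lambda$ and $d_kz^{\lambda'}$ by $e_{k-1}$ both equal that of $d_kz$.
\end{proof}

Next we decompose a single layer. A row is damped as soon as it has carried a small amount of variance. The test martingale built from the remaining part then behaves almost like the column in the proof of Lemma~\ref{Lem=Stein}.

\begin{lemma}\label{Lem=Window}
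In Lemma~\ref{Lem=Layer} let $\lambda'=e^\ell\lambda$ with $\ell\ge1$. Then $d\zeta=u+v$, where $\Vert u\Vert_{\ell_2},\Vert v\Vert_{\ell_2}\le2\Vert\zeta\Vert_2$ and
\[
\Vert u\Vert_{C_1}\le\Big(\frac\ell\pi+C_N\sqrt\ell\Big)m,\qquad\Vert v\Vert_{R_1}\le C_Ne^{2\ell}m .
\]
\end{lemma}

\begin{proof}
Put $\delta=e^{-\ell}\lambda^2$, $b_k=E_{k-1}(d_k\zeta\,d_k\zeta^\ast)$, $B_k=b_1+\dots+b_k$ and $\omega_k=\delta(\delta+B_k)^{-1}\in\cM_{k-1}$. For $0<X\le Y$ one has $Y^{-1}(Y-X)Y^{-1}\le X^{-1}-Y^{-1}$. Hence
\begin{equation}\label{Eqn=Damp}
\sum_k\omega_kb_k\omega_k\le\delta .
\end{equation}
With $\eta_k=(d_k\zeta)(1-e_{k-1})$, set
\[
u_k=\omega_k\eta_k,\qquad v_k=(1-\omega_k)\eta_k+(1-e_{k-1})(d_k\zeta)e_{k-1}.
\]
These are martingale differences. By Lemma~\ref{Lem=Layer}(c) their sum is $d_k\zeta$, and the $\ell_2$ bounds are clear.

\emph{Step 1: the row part.} Suppose $0\le w_k\le1$, $w_k\in\cM_{k-1}$ and $w_k\le T$ for all $k$. Then $w_k=T^{1/2}w_k'$ with contractions $w_k'$, and $w_k$ commutes with $P_J$ for $J\in\cP_{k-1}$. Factoring $T^{1/2}$ out of the row gives $\Vert(w_kg_k)\Vert_{R_1}\le(\Tr T)^{1/2}\Vert g\Vert_{\ell_2}$. As $1-\omega_k\le B_K/\delta$ and $1-e_{k-1}\le1-e_K$, we obtain
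\[
\Vert v\Vert_{R_1}\le\big(\delta^{-1/2}\Vert\zeta\Vert_2+(8m/\lambda)^{1/2}\big)\Vert\zeta\Vert_2\le C_Ne^{2\ell}m .
\]

\emph{Step 2: a test martingale.} Let $a_k=E_{k-1}|u_k|^2$, $A=\sum_ka_k$ and $H=\Tr A^{1/2}=\Vert u\Vert_{C_1}$. We have $a_le_{k-1}=0$ for $l\le k$, and $A$ has rank at most $8m/\lambda$. Fix $t\ge\lambda$ and take $\rho_k$ from Lemma~\ref{Lem=Log}. Then $\rho_k\in\cM_{k-1}$ commutes with $e_{k-1}$. Let $y=t\sum_ku_k\rho_k$, so that $E_0y=0$ and $d_ky=tu_k\rho_k$. Since $\omega_k\ge\omega_k^2$,
\begin{equation}\label{Eqn=Test}
\Tr(\zeta^\ast y)=t\sum_k\Tr(\eta_k^\ast\omega_k\eta_k\rho_k)\ge t\sum_k\Tr(a_k\rho_k)=t\Tr\log(1+A/t^2).
\end{equation}
By Lemma~\ref{Lem=Log} and~\eqref{Eqn=Damp},
\begin{equation}\label{Eqn=TestBounds}
\sigma(dy)^2\le\frac A{t^2+A}\le1,\qquad\Vert y\Vert_2^2\le\frac Ht,\qquad\sigma(dy^\ast)^2\le\frac\delta{t^2}\le e^{-\ell}.
\end{equation}

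\emph{Step 3: $y$ is close to a contraction.} We have
\[
|y|^2-\sigma(dy)^2=V+V^\ast+\sum_kd_k(|d_ky|^2),\qquad V=\sum_k(E_{k-1}y)^\ast d_ky .
\]
By orthogonality and $(E_{k-1}y)(E_{k-1}y)^\ast\le E_{k-1}(yy^\ast)$,
\[
\Vert V\Vert_2^2\le\Tr(yy^\ast\sigma(dy^\ast)^2)\le e^{-\ell}\Vert y\Vert_2^2 .
\]
By~\eqref{Eqn=Reg} and~\eqref{Eqn=TestBounds}, $\Vert d_ky\Vert_\infty^2\le Ne^{-\ell}$. So the squared $S_2$ norm of $\sum_kd_k(|d_ky|^2)$ is at most $\sum_k\Vert d_ky\Vert_4^4\le Ne^{-\ell}\Vert y\Vert_2^2$. Let $y'$ be obtained from $y$ by truncating its singular values at $1$. Since $\sigma(dy)\le1$, monotonicity of eigenvalues gives
\[
\Vert y-y'\Vert_2\le\Vert(|y|^2-1)_+\Vert_2\le\Vert|y|^2-\sigma(dy)^2\Vert_2\le C_Ne^{-\ell/2}\Vert y\Vert_2 .
\]

\emph{Step 4: integration in $t$.} By Lemma~\ref{Lem=Layer}(a),(b) and~\eqref{Eqn=TestBounds},
\[
\Tr(\zeta^\ast y)\le\Vert\zeta'\Vert_1+\Vert\zeta''\Vert_2\Vert y'\Vert_2+\Vert\zeta\Vert_2\Vert y-y'\Vert_2\le m+C_N\sqrt{\lambda mH/t}.
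\]
Combining this with~\eqref{Eqn=Test} gives
\[
\int_\lambda^{\lambda'}\Tr\log(1+A/t^2)\,dt\le\ell m+C_N\sqrt{mH}.
\]
The integral over $(\lambda',\infty)$ is at most $\Tr A/\lambda'\le C_Nm$. Since $\log(1+s^2)\le4\sqrt s$, the integral over $(0,\lambda)$ is at most $8\sqrt\lambda\Tr A^{1/4}$. By the rank bound this is at most $8\sqrt{8mH}$. Finally $\int_0^\infty\log(1+s^2/t^2)dt=\pi s$. Altogether
\[
\pi H\le\ell m+C_N\sqrt{mH}+C_Nm,
\]
which implies $H\le(\ell/\pi+C_N\sqrt\ell)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm=Asym}]
Assume $p\ge3$ and $\Vert z\Vert_q=1$. Fix $\ell\ge1$ and put $\lambda_j=e^{\ell j}$, $j\in\mathbb Z$. Every absolutely convergent series of matrices satisfies
\begin{equation}\label{Eqn=Sum}
\Big\Vert\sum_jy_j\Big\Vert_q\le\sum_j\lambda_j^{q-1}\Vert y_j\Vert_1+2\Big(\sum_j\lambda_j^{q-2}\Vert y_j\Vert_2^2\Big)^{1/2}.
\end{equation}
To see this, let $\Vert a\Vert_p=1$ and let $a_j$ be the part of $a$ with singular values larger than $\lambda_j^{q-1}$. Then $|\Tr(a^\ast y_j)|\le\lambda_j^{q-1}\Vert y_j\Vert_1+\Vert a_j\Vert_2\Vert y_j\Vert_2$. Summing a geometric series,
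\[
\sum_j\lambda_j^{2-q}\Vert a_j\Vert_2^2\le4\sum_i\mu_i(a)^{2+(p-1)(2-q)}=4\Vert a\Vert_p^p=4 .
\]
Now~\eqref{Eqn=Sum} follows from Cauchy--Schwarz.

Apply Lemma~\ref{Lem=Window} to each layer $z^{\lambda_{j+1}}-z^{\lambda_j}$, and let $u$ and $v$ be the sums of the resulting sequences. These sums converge absolutely by Lemma~\ref{Lem=Layer}(a), and $dz=u+v$. Since $m$ is decreasing,
\[
\Sigma:=\sum_j\lambda_j^{q-1}m(\lambda_j)\le\frac{e^{\ell(q-1)}}\ell\int_0^\infty\lambda^{q-2}m(\lambda)d\lambda=\frac{e^{\ell(q-1)}}{\ell(q-1)(2-q)}.
\]
For fixed $\ell$ this is $(1+o(1))p/\ell$ as $p\to\infty$. Applying~\eqref{Eqn=Sum} to the columns and rows gives
\[
\Vert u\Vert_{C_q}\le\Big(\frac\ell\pi+C_N\sqrt\ell\Big)\Sigma+C_{N,\ell}\sqrt\Sigma,\qquad\Vert v\Vert_{R_q}\le C_{N,\ell}(\Sigma+\sqrt\Sigma).
\]
Choose first $\ell$ and then $p$ large.
\end{proof}

\section{Bounding the model multipliers}\label{Sect=Model}

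In this section $c$ is a model symbol for an $N$-regular filtration and $q=p^\ast$. We prove the following two estimates.

\begin{proposition}\label{Prop=Model}
Let $\bp\to\infty$.
\begin{enumerate}
\item[(a)] For $p$ large in terms of $n$ alone, $\Vert M_c\Vert\lesssim N^{1/8}\Vert c\Vert_\wedge\Gamma(\bp)$.
\item[(b)] For fixed $N$, $\Vert M_c\Vert\le(1+o(1))\Vert c\Vert_\infty\Gamma(\bp)$, uniformly in $F$, the filtration and $c$.
\end{enumerate}
\end{proposition}

Consider the form
\[
\Tr(M_c(x_1,\ldots,x_n)x_0)=\sum_{k,Q,J}c_{k,Q}(J)\Tr(P_{J_0}x_1P_{J_1}\cdots x_nP_{J_n}x_0).
\]
For $S\subseteq\{0,\ldots,n\}$, let $\Lambda_S$ be the part of this sum in which $J_{i-1}\ne J_i$ precisely for $i\in S$. Indices are taken modulo $n+1$. Only sets with $|S|\ge2$ occur. We call the sets $T_j=\{j,j+1\}$ \emph{principal}. They correspond to tuples in which all entries except $J_j$ coincide.

Put $\xi_{i,k}=d_kx_i$ for $i\in S$, and $\xi_{i,k}=E_{k-1}x_i$ otherwise. A \emph{word starting at $a$} is a sequence
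\[
g_k=U_{a-1,k}\,\xi_{a,k}\,U_{a,k}\cdots\xi_{n,k}\,U_{n,k},
\]
where the $U_{i,k}$ are contractions in the centre of $\cM_{k-1}$. Choose the elementary arrays in the definition of $\Vert c\Vert_\wedge$ independently for each pair $(k,Q)$. This shows that
\begin{equation}\label{Eqn=Words}
\Lambda_S=\Vert c\Vert_\wedge\,\mathbb E\sum_k\Tr(g_k\xi_{0,k}),
\end{equation}
where $g$ is a random word starting at $1$.

\subsection{Estimates for words}
For $r\ge2$, let $\beta_r=\beta_r(N)$ be the best constant in $\Vert dx\Vert_{C_r}\le\beta_r\Vert x\Vert_r$ over all $N$-regular filtrations. Theorem~\ref{Thm=Known}(a) gives $\beta_r\lesssim r$.

\begin{lemma}\label{Lem=Iter}
Let $b\le b'$, let $r_b,\ldots,r_{b'}$ be finite, and suppose that $1/s_i:=\sum_{l=b}^i1/r_l<1/2$ for $b\le i\le b'$. If $E_{k-1}|h_k|^2\le E_{k-1}|d_kx_b|^2$ for all $k$, then
\[
\big\Vert\big(h_k(E_{k-1}x_{b+1})\cdots(E_{k-1}x_{b'})\big)_k\big\Vert_{C_{s_{b'}}}\le\beta_{r_b}\prod_{i=b+1}^{b'}\gamma_{s_i}\prod_{i=b}^{b'}\Vert x_i\Vert_{r_i}.
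\]
\end{lemma}

\begin{proof}
Let $y_{b,k}=(E_{k-1}|h_k|^2)^{1/2}$ and $y_{i,k}=E_{k-1}(y_{i-1,k}x_i)=y_{i-1,k}E_{k-1}x_i$. The left side is the Schatten norm of the column $(y_{b',k})_k$. Apply Lemma~\ref{Lem=Stein} and H\"older's inequality for each $i>b$.
\end{proof}

\begin{lemma}\label{Lem=Word}
Let $p$ be large in terms of $n$, let $\Vert x_i\Vert_{p_i}\le1$, and put $W=(N\bar p)^{1/16}$. Let $g$ be a word starting at $a$, where $1\le a\le b:=\max S$. Then:
\begin{enumerate}
\item[(a)] $\Vert g\Vert_{C_r}\lesssim W\bar p^{\,n-b+1}$, where $1/r=t_n-t_{a-1}$;
\item[(b)] if $a=1$, then $|\sum_k\Tr(v_k^\ast g_k)|\lesssim W\bar p^{\,n-b}\Vert v\Vert_{C_q}$ for every sequence $v$;
\item[(c)] if $a=1$, then $\Vert g\Vert_{\ell_p}\lesssim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $g$ as a multilinear function of $x_a,\ldots,x_n$ and interpolate.

\emph{Step 1: an $\ell_2$ estimate.} Suppose $2\le r_i\le2\bar p$ and $\sum_{i\ge a}1/r_i=1/2$. We claim that for some $C$ depending only on $n$,
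\begin{equation}\label{Eqn=Crude}
\Vert g\Vert_{\ell_2}\lesssim(N\bar p)^C\prod_{i\ge a}\Vert x_i\Vert_{r_i}.
\end{equation}
Assume that $|Y_k|^2\le E_{k-1}B$ for all $k$, where $B\ge0$, and let $\widehat B$ be as in Theorem~\ref{Thm=Known}(c). The Kadison--Schwarz inequality and~\eqref{Eqn=Reg} give
\[
|Y_k\xi_{i,k}U_{i,k}|^2\le4NE_{k-1}(x_i^\ast\widehat Bx_i).
\]
Start with $B=1$ and apply this for $i=a,\ldots,b-1$. Do the same with adjoints for $i=n,\ldots,b+1$, and use Theorem~\ref{Thm=Known}(c) once more on each side. All exponents $s$ at which that theorem is used satisfy $1/s\le1-2/r_b$, so $s^\ast\le\bar p$. We obtain positive matrices $B',B''$, independent of $k$, with
\[
\Vert g_k\Vert_2\le\Vert B'(d_kx_b)B''\Vert_2 .
\]
Up to a power of $N\bar p$, their norms at the corresponding H\"older exponents are at most $\prod_{a\le i<b}\Vert x_i\Vert_{r_i}$ and $\prod_{i>b}\Vert x_i\Vert_{r_i}$. Averaging over signs,
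\[
\Vert g\Vert_{\ell_2}^2\le\mathbb E\Big\Vert B'\Big(\sum_k\pm d_kx_b\Big)B''\Big\Vert_2^2 .
\]
H\"older's inequality and Theorem~\ref{Thm=Known}(b) prove~\eqref{Eqn=Crude}.

Below we interpolate with weight $\theta\le2/p$ on~\eqref{Eqn=Crude}, so that $(N\bar p)^{C\theta}\le W$ for large $p$. Taking $\theta=2/p$, $r_i=\theta p_i$ and the trivial bound $\sup_k\Vert g_k\Vert_\infty\le2^n\prod\Vert x_i\Vert_\infty$ proves (c).

\emph{Step 2: proof of (a).} Put $\theta=\sum_{a\le i<b}2/p_i+\sum_{i\ge b}1/p_i$ and
\[
(r_i,p_i')=\begin{cases}(\theta p_i,\infty),&a\le i<b,\\(2\theta p_i,\,2(1-\theta)p_i),&i\ge b.\end{cases}
\]
Then $\sum1/r_i=1/2$ and $1/p_i=\theta/r_i+(1-\theta)/p_i'$. Let $1/r'=\sum1/p_i'$. Suppose $\Vert x_i\Vert_{p_i'}\le1$. Since the $U_{i,k}$ commute with $\cM_{k-1}$, we can write
\begin{equation}\label{Eqn=Bounded}
g_k=2^nh_k(E_{k-1}x_{b+1})\cdots(E_{k-1}x_n),\qquad E_{k-1}|h_k|^2\le E_{k-1}|d_kx_b|^2 .
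\end{equation}
Lemma~\ref{Lem=Iter} gives $\Vert g\Vert_{C_{r'}}\lesssim\bar p^{\,n-b+1}$. Interpolation with~\eqref{Eqn=Crude} proves (a).

\emph{Step 3: proof of (b).} We use the weights from the usual proof of $H^1$--BMO duality, cf.~\cite{PX,JX03}. Assume $\Vert v\Vert_{C_q}<1$. Let $A_k=\epsilon+\sum_{l\le k}E_{l-1}|v_l|^2$, with $\epsilon>0$ chosen so that $\Tr A_K^{q/2}=1$. Concavity of $A\mapsto\Tr A^{q/2}$ gives
\[
\sum_k\Vert v_kA_k^{(q-2)/4}\Vert_2^2=\sum_k\Tr\big((A_k-A_{k-1})A_k^{q/2-1}\big)\le\frac2q .
\]
By Cauchy--Schwarz it therefore suffices to bound $\Vert g\Vert_{(p)}$, where
\[
\Vert g\Vert_{(s)}^2=\sum_k\big\Vert g_kA_k^{\frac q2(\frac12-\frac1s)}\big\Vert_2^2 .
\]
These weighted Hilbert norms form a complex interpolation scale in $1/s$, and $\Vert g\Vert_{(2)}=\Vert g\Vert_{\ell_2}$. With the exponents of Step~2, it remains to show that $\Vert g\Vert_{(r')}\lesssim\bar p^{\,n-b}$ for $g$ as in~\eqref{Eqn=Bounded}.

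Let $V_k=A_k^{q(1/2-1/r')}\in\cM_{k-1}$. The exponent lies in $(0,1)$, so $V_k$ increases with $k$. Also $\Vert V_K\Vert_{(r'/2)^\ast}=1$. If $b=n$, summation by parts gives
\[
4^{-n}\Vert g\Vert_{(r')}^2\le\sum_k\Tr\big((|E_kx_n|^2-|E_{k-1}x_n|^2)V_k\big)\le\Tr(|x_n|^2V_K)\le1 .
\]
If $b<n$, let $h_k'=h_k(E_{k-1}x_{b+1})\cdots(E_{k-1}x_{n-1})$. We have
\[
(E_{k-1}x_n)V_k(E_{k-1}x_n)^\ast\le E_{k-1}(x_nV_Kx_n^\ast).
\]
Hence $4^{-n}\Vert g\Vert_{(r')}^2\le\Tr(\sigma(h')^2x_nV_Kx_n^\ast)$. By H\"older's inequality and Lemma~\ref{Lem=Iter}, this is $\lesssim\bar p^{\,2(n-b)}$.
\end{proof}

Taking adjoints gives mirror versions of both lemmas. In these, words are read from the other end, $C$ is replaced by $R$, and $n-b$ is replaced by $\min(S\setminus\{0\})-1$.

\subsection{Terms of lower order}
From now on $\Vert x_i\Vert_{p_i}\le1$ and $\Vert x_0\Vert_q\le1$. We have $\Gamma(\bp)\gtrsim p\bar p^{\,n-1}$. For $n=2$ this holds because $p_1p_2\ge p\bar p$, and for $n\ge3$ because $\bar p\lesssim p$. Thus
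\[
\mathcal E:=\Vert c\Vert_\wedge W^2p\bar p^{\,n-2}\lesssim N^{1/8}\bar p^{\,-7/8}\Vert c\Vert_\wedge\Gamma(\bp).
\]
We claim that
\begin{equation}\label{Eqn=Lower}
|\Lambda_S|\lesssim\mathcal E\qquad\text{if $S$ is not principal.}
\end{equation}
Let $a=\min(S\setminus\{0\})$ and $b=\max S$, and use~\eqref{Eqn=Words}.

If $0\notin S$, then $b\ge a+2$ and $n\ge3$. Split $g_k=g_k'g_k''$ after the letter $\xi_{a,k}$. Then
\[
\sum_k\Tr(g_k\xi_{0,k})=\Tr\Big(\sum_kE_{k-1}(g_k'g_k'')\,x_0\Big).
\]
By~\eqref{Eqn=Holder}, Lemma~\ref{Lem=Word}(a) and its mirror version, the modulus is $\lesssim W^2\bar p^{\,a+n-b+1}\lesssim W^2p\bar p^{\,n-2}$.

If $0\in S$, then $b\ge2$ and $a\le n-1$. Decompose $dx_0^\ast$ by Theorem~\ref{Thm=Known}(a). Lemma~\ref{Lem=Word}(b), its mirror version, and Lemma~\ref{Lem=Word}(c) give the bound
\[
pW(\bar p^{\,n-b}+\bar p^{\,a-1}+1)\lesssim Wp\bar p^{\,n-2}.
\]
This proves~\eqref{Eqn=Lower}.

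\subsection{Principal terms}
Let $0\le j<n$. Write $c_{k,Q}^j(J,J')$ for the coefficient with $J_j=J'$ and all other entries equal to $J$. Put
\[
h_k=\sum_{Q\in\cP_k}\sum_{J\ne J'}c_{k,Q}^j(J,J')P_{J'}x_{j+1}P_J .
\]
The conditional expectation $E_{k-1}$ removes all cross terms in $|h_k|^2$, so
\begin{equation}\label{Eqn=Coef}
E_{k-1}|h_k|^2\le\Vert c\Vert_\infty^2E_{k-1}|d_kx_{j+1}|^2 .
\end{equation}
Let $g_k''=h_k(E_{k-1}x_{j+2})\cdots(E_{k-1}x_n)$.

For $0<j<n$, also let $g_k'=(E_{k-1}x_1)\cdots(E_{k-1}x_{j-1})d_kx_j$. Then $\Lambda_{T_j}=\Tr(\sum_kE_{k-1}(g_k'g_k'')x_0)$. By~\eqref{Eqn=Holder}, \eqref{Eqn=Coef}, Lemma~\ref{Lem=Iter} and its mirror version,
\begin{equation}\label{Eqn=Middle}
|\Lambda_{T_j}|\le\Vert c\Vert_\infty\beta_{p_j}\beta_{p_{j+1}}\prod_{|i-j|\ge2}\gamma_{1/|t_i-t_j|}.
\end{equation}

For $j=0$ we have $\Lambda_{T_0}=\sum_k\Tr(g_k''d_kx_0)$. Suppose $dx_0^\ast=u+v+w$, and put $h_k'=h_k(E_{k-1}x_2)\cdots(E_{k-1}x_{n-1})$. Then
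\[
\sum_k\Tr(u_k^\ast g_k'')=\Tr\Big(\sum_kE_{k-1}(u_k^\ast h_k')\,x_n\Big),
\]
which we estimate by~\eqref{Eqn=Holder} and Lemma~\ref{Lem=Iter}. For $v$ and $w$, note that $g''$ is $\Vert c\Vert_\wedge$ times an average of words whose first letter is $d_kx_1$. So Lemma~\ref{Lem=Word}(c) applies, as does the mirror version of Lemma~\ref{Lem=Word}(b) with exponent $0$. We obtain
\begin{equation}\label{Eqn=End}
|\Lambda_{T_0}|\le\Vert c\Vert_\infty\Vert u\Vert_{C_q}\beta_{p_1}\prod_{i=2}^{n-1}\gamma_{1/t_i}+C\Vert c\Vert_\wedge W\big(\Vert v\Vert_{R_q}+\Vert w\Vert_{\ell_q}\big).
\end{equation}
The term $\Lambda_{T_n}$ is reduced to this case by taking adjoints.

\begin{lemma}\label{Lem=Beta}
For fixed $N$ we have $\beta_r\le(1+o(1))r/\pi$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Use the preceding estimates with $n=2$, $p_1=p_2=r$, $p=r/2$, $x_1=y^\ast$ and $x_2=y$, where $\Vert y\Vert_r\le1$. Let all coefficients of $c$ at nonconstant tuples be $1$. Then
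\[
M_c(y^\ast,y)=|y|^2-|E_0y|^2,\qquad\Lambda_{T_1}=\Tr(\sigma(dy)^2x_0).
\]
By~\eqref{Eqn=Lower}, $\Lambda_{\{0,1,2\}}=o(r^2)$. By~\eqref{Eqn=End} and Theorem~\ref{Thm=Asym}, both $|\Lambda_{T_0}|$ and $|\Lambda_{T_2}|$ are at most $(1+\epsilon)\frac r{2\pi}\beta_r+o(r^2)$. The sum of the four terms has modulus at most $2$. Taking the supremum over $x_0$, $y$ and the filtration gives
\[
\beta_r^2\le(1+\epsilon)\frac r\pi\beta_r+o(r^2).
\]
Since $\beta_r$ is finite and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop=Model}]
For (a), use $\beta_r,\gamma_r\lesssim r$ in~\eqref{Eqn=Middle} and~\eqref{Eqn=End}, with the decomposition of Theorem~\ref{Thm=Known}(a). As $t_n=1/p$, this gives $|\Lambda_{T_j}|\lesssim\Vert c\Vert_\infty\Gamma_j+\mathcal E$ for all $j$. Add~\eqref{Eqn=Lower}.

For (b), use Theorem~\ref{Thm=Asym} in~\eqref{Eqn=End} instead. All the exponents $1/|t_i-t_j|$ are at least $p$. Lemmas~\ref{Lem=Stein} and~\ref{Lem=Beta} therefore give
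\[
|\Lambda_{T_j}|\le(1+\epsilon+o(1))\Vert c\Vert_\infty\Gamma_j+C_{N,\epsilon}\,\mathcal E .
\]
By~\eqref{Eqn=Proj}, $\mathcal E=o(\Vert c\Vert_\infty\Gamma(\bp))$ for fixed $N$. Sum over $j$, add~\eqref{Eqn=Lower}, and let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm=A}}\label{Sect=A}

\subsection{The limit $\bp\to\infty$}
Fix $\epsilon>0$ and take $N$, $\alpha_i$ and $C_\epsilon$ from Proposition~\ref{Prop=Dec}. Let $\nu_i(\bp)$ be the supremum of $\Vert M_c\Vert$ over all model symbols for $N^i$-regular filtrations with $\Vert c\Vert_\infty\le\alpha_i$ and $\Vert c\Vert_\wedge\le C_\epsilon N^{-i/4}$. A symbol bounded by $1$ and supported on the constant tuples has multiplier norm at most $1$, by H\"older's inequality for the diagonals. So~\eqref{Eqn=Finite} and Proposition~\ref{Prop=Dec} yield
\begin{equation}\label{Eqn=Series}
n!D_n(\bp)\le1+\sum_{i\ge1}i\nu_i(\bp).
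\end{equation}
By Proposition~\ref{Prop=Model}(a), $\nu_i(\bp)/\Gamma(\bp)\lesssim C_\epsilon N^{-i/8}$ for all $i$ once $p$ is large. By Proposition~\ref{Prop=Model}(b), $\limsup\nu_i(\bp)/\Gamma(\bp)\le\alpha_i$ for each $i$. Dominated convergence gives
\[
\limsup_{\bp\to\infty}\frac{n!D_n(\bp)}{\Gamma(\bp)}\le\sum_ii\alpha_i\le1+\epsilon .
\]

\subsection{The limit $p\searrow1$}
Let $n=2$, $p_1=p_2=2p$ and $p\le2$. The three exponents $2p,2p,p^\ast$ are now all at least $2$. By cyclicity of the trace, the proof of~\eqref{Eqn=Middle} applies to each of the three principal terms. By~\eqref{Eqn=Words} and H\"older's inequality,
\[
|\Lambda_{\{0,1,2\}}|\le\Vert c\Vert_\wedge\Vert dx_1\Vert_{\ell_{2p}}\Vert dx_2\Vert_{\ell_{2p}}\Vert dx_0\Vert_{\ell_{p^\ast}}\le8\Vert c\Vert_\wedge.
\]
Hence every model symbol satisfies
\[
\Vert M_c\Vert\le\Vert c\Vert_\infty(2\beta_{2p}\beta_{p^\ast}+\beta_{2p}^2)+8\Vert c\Vert_\wedge .
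\]
This is $\lesssim p^\ast\Vert c\Vert_\wedge$ for all filtrations, so $\nu_i/p^\ast\lesssim C_\epsilon N^{-i/4}$. Interpolating between $\beta_2\le1$ and $\beta_4\lesssim1$ gives $\beta_{2p}\le1+o(1)$ as $p\searrow1$. With Lemma~\ref{Lem=Beta} we get $\limsup\nu_i/p^\ast\le2\alpha_i/\pi$ for each $i$. Dominated convergence in~\eqref{Eqn=Series} gives
\[
\limsup_{p\searrow1}\frac{2D_2(2p,2p)}{p^\ast}\le(1+\epsilon)\frac2\pi.
\]
Letting $\epsilon\to0$ in both limits proves Theorem~\ref{Thm=A}.\qed

\section{Lower bounds and proof of Theorem~\ref{Thm=B}}\label{Sect=B}

The symbol $a_n^{[n]}$ is continuous on $(\R\setminus\{0\})^{n+1}$. There it is the pointwise limit of the divided differences of mollifications of $a_n$, whose $n$-th derivatives are bounded by $1$. Thus~\eqref{Eqn=Finite} gives $\Vert M_{a_n^{[n]}}\Vert\le D_n(\bp)$, and~\eqref{Eqn=HG} gives
\begin{equation}\label{Eqn=Sign}
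n!a_n^{[n]}(\lambda)=\int\sign(w\cdot\lambda)\,dw .
\end{equation}

Following Davies~\cite{Dav} and~\cite{CLPST,CR24,CR25}, we restrict this symbol to rapidly growing geometric sequences. Let $\Pi_+$ be the projection onto the positive frequencies on the circle $\mathbb T$, and let $\Pi_-=1-\Pi_+$. For functions $x_1,\ldots,x_n$ on $\mathbb T$ define
\begin{align*}
X_j&=\Pi_-(x_1\Pi_-(x_2\cdots\Pi_-(x_j)\cdots)),\\
Y_j&=\Pi_+(\cdots\Pi_+(\Pi_+(x_{j+1})x_{j+2})\cdots x_n),
\end{align*}
with $X_0=Y_n=1$. Put $T(x_1,\ldots,x_n)=\sum_{j=0}^n(-1)^jX_jY_j$ and $T'(x_1,x_2)=(\Pi_+-\Pi_-)(x_1x_2)$. By M.~Riesz's theorem these maps are bounded from $\prod_iL^{p_i}(\mathbb T)$ to $L^p(\mathbb T)$.

\begin{lemma}\label{Lem=Transfer}
We have $\Vert T\Vert\le n!\Vert M_{a_n^{[n]}}\Vert$ and $\Vert T'\Vert\le2\Vert M_{a_2^{[2]}}\Vert$.
\end{lemma}

\begin{proof}
Restrict the $j$-th variable to the points $(-1)^jR^{i_j+j/(n+1)}$, where $1\le i_j\le d$. As $R\to\infty$, the right side of~\eqref{Eqn=Sign} tends to the sign of the node of largest modulus. By~\eqref{Eqn=Finite}, the symbol
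\[
\sum_{j=0}^n(-1)^j\prod_{l<j}1_{\{i_l\le i_j\}}\prod_{l>j}1_{\{i_l<i_j\}}
\]
on $\{1,\ldots,d\}^{n+1}$ has multiplier norm at most $n!\Vert M_{a_n^{[n]}}\Vert$.

Apply it to the Toeplitz matrices $(\widehat x_l(i-i'))_{i,i'\le d}$ of trigonometric polynomials $x_l$. The output differs from the Toeplitz matrix of $T(x_1,\ldots,x_n)$ in a bounded number of bounded entries. By the Avram--Parter theorem~\cite{Avr}, $d^{-1/r}$ times the $S_r$ norm of the $d\times d$ Toeplitz matrix of $x$ tends to $\Vert x\Vert_{L^r}$. Letting $d\to\infty$ and using density proves the first bound.

For the second, use the nodes $R^{i_0}$, $R^{-i_1}$ and $-R^{i_2+1/2}$. The limiting symbol is $1$ for $i_0>i_2$ and $-1$ otherwise, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm=B}]
We test on the classical extremal functions for the Hilbert transform, see~\cite{Pic}. For $\vartheta\in(-\pi,\pi)$ let $\omega=|\cot(\vartheta/2)|$ and $\varsigma=\sign\vartheta$. For $0\le a<1$, the function $F_a=\omega^ae^{\ii\pi a\varsigma/2}$ is the boundary value of $((1+z)/(1-z))^a$. Hence $\Pi_+F_a=F_a-1$ and $\Pi_+\overline{F_a}=0$. For $a>0$, $b\ge0$ and $a+b<1$, evaluation at $\varsigma=\pm1$ shows that
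\begin{equation}\label{Eqn=Power}
\varsigma\omega^aF_b=\frac{\cos(\pi(a+2b)/2)F_{a+b}-\cos(\pi a/2)\overline{F_{a+b}}}{\ii\sin(\pi(a+b))}.
\end{equation}

Fix $\bp$ with $p>2$. Take $x_l=\varsigma\omega^{s/p_l}$ and let $s\nearrow1$. Then $\Vert x_l\Vert_{L^{p_l}}=I^{1/p_l}$, where $I=\int_{\mathbb T}\omega^s\to\infty$. We compute $Y_j$ by repeated use of~\eqref{Eqn=Power}, and $X_j$ by its complex conjugate. Each projection also produces a bounded additive constant. By H\"older's inequality and Riesz's theorem, these constants contribute $o(I^{1/p})$ to $X_jY_j$ in $L^p$. Up to such an error,
\[
(-1)^jX_jY_j=\ii^{-n}\Big(\prod_{l\ne j}\frac{\cos\phi_{jl}}{\sin(\pi s|t_l-t_j|)}\Big)\overline{F_{st_j}}F_{s(t_n-t_j)},
\]
with angles $0\le\phi_{jl}\le\pi/p$. The product in brackets is at least $\cos^n(\pi/p)\Gamma_j$. The function following it has modulus $\omega^{s/p}$ and argument at most $\pi/(2p)$ in absolute value. Multiply by $\ii^n$, sum over $j$ and take real parts. This gives $\Vert T\Vert\ge\cos^{n+1}(\pi/p)\Gamma(\bp)$.

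Finally let $n=2$, $p_1=p_2=2p$ with $1<p<\infty$, and $x_1=x_2=\omega^{s/(2p)}$. With $a=s/p$ we have $x_1x_2=(F_a+\overline{F_a})/(2\cos(\pi a/2))$. So $T'(x_1,x_2)$ equals $\ii\tan(\pi a/2)\varsigma\omega^a$ plus a bounded constant. Letting $s\nearrow1$ gives $\Vert T'\Vert\ge\tan(\pi/(2p))$. Lemma~\ref{Lem=Transfer} completes the proof.
\end{proof}

\end{document}
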